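# A short proof of the Erdős–Turán theorem for convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrievskii, Pritsker and Varga proved an Erdős–Turán inequality for measures on an arbitrary convex curve. They deduced a discrepancy bound $O(\sqrt{\log n/n})$ for the zeros of polynomials orthogonal over a convex domain. We give short elementary proofs of both theorems. The constant in the inequality becomes explicit: twelve times the squared diameter divided by the area.

## 1. Results and background

Throughout, $G\subset\mathbb C$ is a bounded convex domain with diameter $R$, area $A$ and positively oriented boundary $L$. No smoothness is assumed. Put $\Omega=\mathbb C\setminus\overline G$. Let $\Psi(w)=\kappa w+O(1)$, $\kappa>0$, map $\{|w|>1\}$ conformally onto $\Omega$, and let $\Phi=\Psi^{-1}$. Then $\kappa$ is the capacity of $\overline G$, and the equilibrium measure $\mu$ of $\overline G$ satisfies
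$$
\int\log|z-\zeta|\,d\mu(\zeta)=\log\bigl(\kappa|\Phi(z)|\bigr),\qquad z\in\Omega. \tag{1}
$$
The *discrepancy* of a signed measure $\sigma$ on $L$ is $D[\sigma]=\sup_J|\sigma(J)|$, where $J$ runs over all subarcs of $L$.

**Theorem A.** *Let $\tau$ be a Borel probability measure on $L$, and let*
$$
\varepsilon=\sup_{z\in\Omega}\int\log|z-\zeta|\,d(\tau-\mu)(\zeta).
$$
*Then*
$$
D[\tau-\mu]\le 12\,\frac{R^2}{A}\,\sqrt\varepsilon .
$$

For a polynomial with zeros $z_1,\dots,z_n\in\overline G$, its *swept zero measure* is $\frac1n\sum_j\omega(z_j,\cdot,G)$. Here $\omega$ is harmonic measure, understood as the unit mass at $z_j$ when $z_j\in L$.

**Theorem B.** *Let $h$ be an integrable weight on $G$ with $h(z)\ge c\operatorname{dist}(z,L)^\beta$, where $c>0$ and $\beta\ge0$. Let $P_n$ be the monic orthogonal polynomial of degree $n$ for $h\,dx\,dy$. Then the zeros of $P_n$ lie in $\overline G$, and its swept zero measure $\tau_n$ satisfies*
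$$
D[\tau_n-\mu]\le 12\,\frac{R^2}{A}\sqrt{\frac{(\beta+2)\log n+\log K}{n}},\qquad n\ge1,
$$
*with $K$ independent of $n$. In particular, $D[\tau_n-\mu]\le C\sqrt{\log n/n}$ for all $n\ge2$.*

Integrability of $h$ is no restriction, since it is necessary for the orthonormal polynomials to exist.

### Previous work

For the disc, Theorem A is due to Erdős and Turán [9] and Ganelius [10]. Short proofs and improved constants for the disc are in [1, 13], and Shu and Wang [12] found the sharp constant. For other classes of curves see [3, 6].

For arbitrary convex domains, Theorems A and B, with unspecified constants, are Theorems 2 and 1 of Andrievskii, Pritsker and Varga [4]. Theirs is the only proof in this generality that I know. It constructs a smoothed indicator function of an arc and estimates its Laplacian. This requires quasiconformal extensions of the interior and exterior Riemann maps, moduli of curve families, a regularized distance, and boundary estimates for harmonic functions on both sides of a level curve. The application to orthogonal polynomials also imports two estimates from [2].

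### What is new

Our proof uses none of those tools and constructs no test function. Let $H$ be the complex logarithmic potential of $\tau-\mu$ in $\Omega$, so that $\varepsilon=\sup\operatorname{Re}H$. We show that
$$
D[\tau-\mu]\le\frac{2R^2}{A}\,\sup_\Omega|\operatorname{Im}H|
\qquad\text{and}\qquad
\sup_\Omega|\operatorname{Im}H|\le\sqrt{32\,\varepsilon}.
$$

The first inequality is the new step. It uses the positivity of the double-layer kernel on a convex curve, an idea of C. Neumann. The classical inversion of the double-layer operator on a general convex curve uses its second or third iterate; see [5, §4.1]. In this way Delyon and Delyon [8] obtained a bound for the interior problem that is cubic in $R^2/A$. We need no iteration. We add two inequalities, one at the maximum and one at the minimum of the density, and recognize the error term as a Laurent coefficient of $H$.

The second inequality is Ganelius's conjugate-function estimate, which applies because a convex set is starlike about each of its points. We include its proof.

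Apart from (1) and basic complex analysis and convexity, the only result quoted without proof is Markov's inequality on an interval. It is used only for Theorem B.

## 2. Preliminaries

**Carathéodory's inequality.** If $g(w)=\sum_{k\ge1}c_kw^{-k}$ is holomorphic in $|w|>1$, then
$$
\operatorname{Re}g\le b\quad\Longrightarrow\quad |c_k|\le 2b\quad(k\ge1). \tag{2}
$$
Indeed, for $r>1$,
$$
c_kr^{-k}=-\frac1\pi\int_0^{2\pi}\bigl(b-\operatorname{Re}g(re^{i\theta})\bigr)e^{ik\theta}\,d\theta,
$$
and the bracket is nonnegative with mean $b$. Let $r\to1$.

**The complex potential.** Let $\sigma$ be a finite real measure on $L$ with $\sigma(L)=0$. Fix $\zeta_0\in L$ and put $f(\zeta)=\sigma((\zeta_0,\zeta])$, with arcs traversed positively. The function $f$ is bounded and right-continuous, and it is continuous off the countable set of atoms of $\sigma$. Set
$$
M=\sup f,\qquad m=\inf f .
$$
By right-continuity, $M$ and $m$ are also the supremum and infimum of $f$ over its continuity points.

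Since $\sigma(L)=0$, every arc $(a,b]$ has measure $f(b)-f(a)$. The indicator of any proper subarc is a pointwise limit of indicators of such arcs. Hence
$$
D[\sigma]\le M-m. \tag{3}
$$

For $z\in\Omega$ define
$$
H(z)=\int_L\log(z-\zeta)\,d\sigma(\zeta)=\int_L\frac{f(\zeta)\,d\zeta}{z-\zeta}. \tag{4}
$$
Any branch of $\zeta\mapsto\log(z-\zeta)$ on $\overline G$ gives the same value, because $\sigma(L)=0$. The second equality is integration by parts. Thus $H$ is holomorphic in $\Omega$ and vanishes at infinity.

## 3. The conjugate potential controls the discrepancy

**Lemma 1.** *Let $\sigma$ be any finite real measure on $L$ of total mass zero. If $|\operatorname{Im}H|\le\eta$ in $\Omega$, then $D[\sigma]\le 2R^2\eta/A$.*

*Proof.* Let $ds$ be arclength and $\nu$ the outer unit normal, defined almost everywhere, so that $d\zeta=i\nu\,ds$. Write $\langle\cdot,\cdot\rangle$ for the Euclidean inner product. The angle subtended at a point $z$ defines a measure on $L$:
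$$
d\alpha_z(\zeta)=d_\zeta\arg(\zeta-z)=\frac{\langle\zeta-z,\nu\rangle}{|\zeta-z|^2}\,ds .
$$
Convexity gives two facts.

* If $z\in\Omega$, then $\arg(\zeta-z)$ runs once back and forth over an interval of length less than $\pi$. So $\alpha_z$ has mass $0$ and total variation at most $2\pi$.
* If $a\in L$, then $\arg(\zeta-a)$ is nondecreasing along $L\setminus\{a\}$. So $\alpha_a$ is positive, and its mass is at most $\pi$.

Let $a\in L$ be a continuity point of $f$. By (4) and the first fact,
$$
\operatorname{Im}H(z)=\int_L\bigl(f(a)-f\bigr)\,d\alpha_z,\qquad z\in\Omega .
$$
Let $z\to a$. A small arc $I$ around $a$ contributes at most $2\pi\sup_I|f(a)-f|$ in absolute value, both for $\alpha_z$ and for $\alpha_a$. Off $I$, the density of $\alpha_z$ tends uniformly to that of $\alpha_a$. Therefore
$$
\Bigl|\int_L\bigl(f(a)-f\bigr)\,d\alpha_a\Bigr|\le\eta. \tag{5}
$$

Now take two continuity points $a,b$. We have $0\le\langle\zeta-a,\nu\rangle\,ds\le R^2\,d\alpha_a$, and likewise for $b$. Since $M-f$ and $f-m$ are nonnegative, (5) gives
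$$
\int_L(M-f)\,\langle\zeta-a,\nu\rangle\,ds\le R^2\bigl(\eta+\pi(M-f(a))\bigr),
$$
$$
\int_L(f-m)\,\langle\zeta-b,\nu\rangle\,ds\le R^2\bigl(\eta+\pi(f(b)-m)\bigr).
$$
Add these, using the area formula $\int_L\langle\zeta-z,\nu\rangle\,ds=2A$, valid for every $z$:
$$
2A(M-m)+\Bigl\langle a-b,\int_Lf\nu\,ds\Bigr\rangle
\le 2R^2\eta+\pi R^2\bigl(M-f(a)+f(b)-m\bigr). \tag{6}
$$

The function $w\mapsto-iH(\zeta_0+Rw)$ is holomorphic in $|w|>1$, vanishes at infinity, and has real part at most $\eta$. By (4), its coefficient of $w^{-1}$ is $R^{-1}\int_Lf\nu\,ds$. So (2) gives $\bigl|\int_Lf\nu\,ds\bigr|\le2R\eta$, and the inner product in (6) is at least $-2R^2\eta$.

Letting $f(a)\to M$ and $f(b)\to m$, we obtain $2A(M-m)\le4R^2\eta$. The lemma follows from (3). ∎

## 4. Proof of Theorem A

We first prove the classical starlikeness inequality
$$
\operatorname{Re}\frac{w\Psi'(w)}{\Psi(w)-\zeta}\ge0,\qquad |w|>1,\quad \zeta\in\overline G. \tag{7}
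$$
For $t\ge1$, the dilation $T(z)=\zeta+t(z-\zeta)$ maps $\Omega$ into itself, by convexity. The quotient $\Phi/(\Phi\circ T)$ is holomorphic in $\Omega\cup\{\infty\}$. Its modulus is at most $|\Phi|$, which tends to $1$ at $L$. By the maximum principle, $|\Phi\circ T|\ge|\Phi|$. Differentiating at $t=1$ gives
$$
\operatorname{Re}\frac{(z-\zeta)\Phi'(z)}{\Phi(z)}\ge0 .
$$
The reciprocal of this fraction, at $z=\Psi(w)$, is the fraction in (7). This proves (7).

Now take $\sigma=\tau-\mu$ in (4), so that $\operatorname{Re}H\le\varepsilon$ in $\Omega$.

**Lemma 2.** *We have $|\operatorname{Im}H|\le\sqrt{32\,\varepsilon}$ in $\Omega$.*

*Proof.* Write $H(\Psi(w))=\sum_{k\ge1}c_kw^{-k}$. By (2), $|c_k|\le2\varepsilon$. Fix $r>1$ and put $v(\theta)=\operatorname{Im}H(\Psi(re^{i\theta}))$. By (1),
$$
H'(z)=\int\frac{d\tau(\zeta)}{z-\zeta}-\frac{\Phi'(z)}{\Phi(z)} .
$$
Hence, with $w=re^{i\theta}$, inequality (7) gives
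$$
v'(\theta)=\int\operatorname{Re}\frac{w\Psi'(w)}{\Psi(w)-\zeta}\,d\tau(\zeta)-1\ge-1 .
$$

For $\delta>0$ consider the average
$$
V(\theta)=\frac1{\delta^2}\int_0^\delta\!\!\int_0^\delta v(\theta+x+y)\,dx\,dy .
$$
Since $v'\ge-1$,
$$
V(\theta-2\delta)-\delta\le v(\theta)\le V(\theta)+\delta .
$$
Averaging multiplies $e^{-ik\theta}$ by a factor of modulus at most $\min\{1,4/(k\delta)^2\}$. Therefore
$$
|V|\le2\varepsilon\sum_{k\ge1}\min\Bigl\{1,\frac4{k^2\delta^2}\Bigr\}
\le2\varepsilon\int_0^\infty\min\Bigl\{1,\frac4{x^2\delta^2}\Bigr\}\,dx=\frac{8\varepsilon}\delta .
$$
Thus $|v|\le\delta+8\varepsilon/\delta$ for every $\delta>0$ and every $r>1$. The infimum over $\delta$ is $\sqrt{32\,\varepsilon}$. ∎

Since $2\sqrt{32}<12$, Lemmas 1 and 2 prove Theorem A. ∎

## 5. Proof of Theorem B

Write $\|\cdot\|$ for the maximum norm on $\overline G$. Let $P$ be any monic polynomial of degree $n\ge1$ with zeros in $\overline G$, and let $\tau$ be its swept zero measure. For $z\in\Omega$, the function $\log|z-\cdot|$ is harmonic near $\overline G$, so its $\tau$-integral is $\frac1n\log|P(z)|$. By (1) and the maximum principle for $P/\Phi^n$,
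$$
\varepsilon=\sup_\Omega\frac1n\log\frac{|P|}{\kappa^n|\Phi|^n}=\frac1n\log\frac{\|P\|}{\kappa^n}.
$$
Theorem A therefore gives
$$
D[\tau-\mu]\le12\,\frac{R^2}A\sqrt{\frac1n\log\frac{\|P\|}{\kappa^n}} . \tag{8}
$$

It remains to show that the zeros of $P_n$ lie in $\overline G$ and that $\|P_n\|\le Kn^{\beta+2}\kappa^n$. The arguments are standard. Recall that $P_n$ minimizes $\int_G|P|^2h$ among monic polynomials of degree $n$.

**Location of the zeros** (Fejér's argument). Suppose a zero $z_1$ lay outside $\overline G$, and let $z_1^*$ be the nearest point of $\overline G$. By convexity, $|z-z_1^*|<|z-z_1|$ for all $z\in G$. Replacing $z_1$ by $z_1^*$ would decrease the integral, which is impossible.

**Upper bound for the integral.** Expanding in a geometric series in $\zeta/\Psi(w)$ for large $w$ shows that
$$
\frac{w\Psi'(w)}{\Psi(w)-\zeta}=1+\sum_{n\ge1}F_n(\zeta)w^{-n},
$$
where $F_n(\zeta)=\kappa^{-n}\zeta^n+\cdots$ is a polynomial, the $n$-th Faber polynomial. By (7), we may apply (2) with $b=1$ to $-\sum_{n\ge1}F_n(\zeta)w^{-n}$ for each $\zeta\in\overline G$. This gives $\|F_n\|\le2$, a bound found in [11]. Comparing $P_n$ with $\kappa^nF_n$ yields
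$$
\int_G|P_n|^2h\le4\kappa^{2n}\int_Gh. \tag{9}
$$

**Lower bound for the integral.** Translate so that $G$ contains a disc $\{|z|<\rho\}$. Choose $a\in\overline G$ with $|P_n(a)|=\|P_n\|$. Markov's inequality [7, §5.1] states that
$$
\max_{[0,1]}|p'|\le2n^2\max_{[0,1]}|p|\qquad(\deg p\le n).
$$
The complex case follows from the real one by considering $\operatorname{Re}(e^{i\phi}p)$. Apply it to $p(t)=P_n(ta)$, and put $s=1/(4n^2)$ and $a'=(1-s)a$. We obtain $|P_n(a')|\ge\|P_n\|/2$.

By convexity, $G$ contains the open disc of radius $s\rho$ about $a'$. On the concentric disc of radius $r=s\rho/2=\rho/(8n^2)$ we therefore have $h\ge cr^\beta$. The sub-mean-value inequality for $|P_n|^2$ on this disc gives
$$
\int_G|P_n|^2h\ge cr^\beta\cdot\pi r^2\cdot\tfrac14\|P_n\|^2. \tag{10}
$$

Together, (9) and (10) give
$$
\|P_n\|\le Kn^{\beta+2}\kappa^n,\qquad
K=4\Bigl(\frac8\rho\Bigr)^{1+\beta/2}\Bigl(\frac1{\pi c}\int_Gh\Bigr)^{1/2}.
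$$
Inserting this in (8) proves Theorem B. ∎

## 6. The constant must depend on the shape

The exponent $1/2$ in Theorem A is best possible already for the disc [4, Example 1]. The following example shows that the factor $R^2/A$ cannot be replaced by an absolute constant.

Let $G$ be the ellipse with $\Psi(w)=w+q/w$, where $0<q<1$. Then
$$
\frac{R^2}{A}=\frac{4(1+q)}{\pi(1-q)} .
$$
Let $\tau$ be the image of $(1+\sin\theta)\,d\theta/2\pi$ under $\theta\mapsto\Psi(e^{i\theta})$. Since $\mu$ is the image of $d\theta/2\pi$, we have $D[\tau-\mu]=1/\pi$. The factorization
$$
\Psi(w)-\Psi(e^{i\theta})=w\,(1-e^{i\theta}/w)(1-qe^{-i\theta}/w)
$$
gives $H(\Psi(w))=-i(1-q)/(2w)$. Hence $\varepsilon=\sup|\operatorname{Im}H|=(1-q)/2$.

So Lemma 1 is sharp within a factor $8$ for every such ellipse. As $q\to1$, the best constant in Theorem A grows at least like $\sqrt{R^2/A}$. We do not claim that the linear dependence on $R^2/A$ in Theorem A is optimal.

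## References

1. F. Amoroso and M. Mignotte, *On the distribution of the roots of polynomials*, Ann. Inst. Fourier 46 (1996), 1275–1291.
2. V. V. Andrievskii and H.-P. Blatt, *Erdős–Turán type theorems on quasiconformal curves and arcs*, J. Approx. Theory 97 (1999), 334–365.
3. V. V. Andrievskii and H.-P. Blatt, *Discrepancy of Signed Measures and Polynomial Approximation*, Springer, 2002.
4. V. V. Andrievskii, I. E. Pritsker and R. S. Varga, *On zeros of polynomials orthogonal over a convex domain*, Constr. Approx. 17 (2001), 209–225; arXiv:math/0003175.
5. C. Badea, M. Crouzeix and B. Delyon, *Convex domains and K-spectral sets*, arXiv:math/0501184.
6. H.-P. Blatt and R. Grothmann, *Erdős–Turán theorems on a system of Jordan curves and arcs*, Constr. Approx. 7 (1991), 19–47.
7. P. Borwein and T. Erdélyi, *Polynomials and Polynomial Inequalities*, Springer, 1995.
8. B. Delyon and F. Delyon, *Generalization of von Neumann's spectral sets and integral representation of operators*, Bull. Soc. Math. France 127 (1999), 25–41.
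9. P. Erdős and P. Turán, *On the distribution of roots of polynomials*, Ann. of Math. 51 (1950), 105–119.
10. T. Ganelius, *Sequences of analytic functions and their zeros*, Ark. Mat. 3 (1954), 1–50; and *Some applications of a lemma on Fourier series*, Acad. Serbe Sci. Publ. Inst. Math. 11 (1957), 9–18.
11. T. Kővári and Ch. Pommerenke, *On Faber polynomials and Faber expansions*, Math. Z. 99 (1967), 193–206.
12. R. Shu and J. Wang, *The sharp Erdős–Turán inequality*, arXiv:2109.11006.
13. K. Soundararajan, *Equidistribution of zeros of polynomials*, Amer. Math. Monthly 126 (2019), 226–236.
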